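\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bigO}{\mathcal O}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{The complete Fisher--Hartwig expansion of Hankel determinants with a one-cut regular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic expansion to all orders for $n\times n$ Hankel determinants with a one-cut regular potential of Gaussian, Laguerre or Jacobi type and any number of Fisher--Hartwig singularities. The jump exponents $\beta_j$ are arbitrary complex numbers; for a general potential, only the leading term for $|\Re\beta_j|<\frac14$ was known. The expansion consists of one series in $1/n$, summed over all integer shifts of the $\beta_j$. The potential and the background need only be smooth. The singularities may approach each other and the edges, provided that they stay $n^{\epsilon}$ mean level spacings apart. We deduce the optimal error term in the leading asymptotics, and formulas for the parity and the law of the eigenvalue counting function.
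\end{abstract}

\section{Introduction}

In unitary invariant random matrix ensembles, moments of the characteristic polynomial and generating functions of eigenvalue counts are ratios of Hankel determinants with Fisher--Hartwig (FH) singularities. This paper describes the large $n$ behaviour of
\begin{equation}\label{Dn}
D_n=\det\Big(\int_{\mathcal I}x^{j+l}w(x)\,dx\Big)_{j,l=0}^{n-1},\qquad w(x)=e^{-nV(x)}e^{W(x)}\omega(x).
\end{equation}
The functions $V:\mathcal I\to\R$ and $W:\mathcal I\to\C$ are continuous, and $C^\infty$ on a neighbourhood of $[-1,1]$ in $\mathcal I$. If $\mathcal I$ is unbounded, we require $V(x)/\log|x|\to+\infty$ and $W=\bigO(V)$ at infinity.

The potential $V$ is one-cut regular. This means that its equilibrium measure $d\mu_V=\rho(x)dx$ has support $[-1,1]$, that for some constant $\ell$
\begin{equation}\label{EL}
2\int\log|x-y|\,d\mu_V(y)-V(x)+\ell\quad\text{is zero on $[-1,1]$ and negative on $\mathcal I\setminus[-1,1]$},
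\end{equation}
and that one of the following holds with $\psi$ smooth and positive on $[-1,1]$:
\begin{enumerate}
\item Gaussian type: $\mathcal I=\R$ and $\rho(x)=\psi(x)\sqrt{1-x^2}$;
\item Laguerre type: $\mathcal I=[-1,\infty)$ and $\rho(x)=\psi(x)\sqrt{(1-x)/(1+x)}$;
\item Jacobi type: $\mathcal I=[-1,1]$ and $\rho(x)=\psi(x)/\sqrt{1-x^2}$.
\end{enumerate}
An edge $\pm1$ is hard if it is an endpoint of $\mathcal I$, and soft otherwise. Given $-1=t_0<t_1<\dots<t_m<t_{m+1}=1$, the singular factor is
\begin{equation}\label{omega}
\omega(x)=\exp\sum_{j=0}^{m+1}\Big(\alpha_j\log|x-t_j|+i\pi\beta_j\sgn(t_j-x)\Big),\qquad \Re\alpha_j>-1,\quad\beta_j\in\C,
\end{equation}
with $\beta_0=\beta_{m+1}=0$, and with $\alpha_j=0$ if $t_j$ is a soft edge. Write $\vec\alpha=(\alpha_0,\dots,\alpha_{m+1})$ and $\vec\beta=(\beta_1,\dots,\beta_m)$. We call the parameters \emph{positive} if $\vec\alpha$ and $W$ are real and $\vec\beta\in i\R^m$, so that $w\ge0$. For $k\in\Z^m$ we have
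\begin{equation}\label{period}
D_n(\vec\beta+k)=(-1)^{n(k_1+\dots+k_m)}D_n(\vec\beta).
\end{equation}

For Gaussian-type weights, the leading asymptotics of $D_n$ were found in increasing generality by Krasovsky \cite{Kr}, Its and Krasovsky \cite{IK}, Berestycki, Webb and Wong \cite{BWW} and Charlier \cite{C}. Charlier and Gharakhloo \cite{CG} treated the other two types. In \cite{C,CG}, $V$ and $W$ are analytic, the $t_j$ are separated, and $|\Re\beta_j|<\frac14$. This is half of a period of \eqref{period}, and the other half is left open in \cite[Remark 1.4]{CG}. For Jacobi-type weights with $V=0$, Deift, Its and Krasovsky \cite{DIK,DIK2} reached $|\Re\beta_j|<\frac12$ and indicated how to treat $\Re\beta_j=\frac12$. The multi-cut results of \cite{CFWW} assume $\Re\beta_j=0$. Without singularities, there is a full expansion in $1/n$ \cite{BG}. Pairs of merging singularities, and jumps near an edge, are studied in \cite{CF,CFLW,DL,LY}; see \cite{Fa} and \cite[Appendix D]{KW} for many merging singularities on the unit circle.

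The form of the lower order terms has been predicted for related determinants. Basor and Tracy \cite{BT} conjectured, and \cite{DIK} proved, that the leading term of a Toeplitz determinant is a sum over the dominant integer shifts of $\vec\beta$. It was later conjectured that the \emph{whole} expansion arises from one power series by summing over \emph{all} shifts \cite{KKMST,Koz,IAC}. For the sine kernel determinant, this was checked to order $15$ in \cite{IAC}. Fagotti and Calabrese \cite{FC} proposed such a sum for a determinant that reduces to \eqref{Dn} with $\mathcal I=[-1,1]$, $V=0$ and one jump. In that case, Tierz \cite{T} recently derived the first oscillating terms for $|\Re\beta_1|<\frac12$. We prove that the predicted structure holds to all orders for the determinants \eqref{Dn}.

We first recall the known leading term. For $f$ smooth on $[-1,1]$, define $\hat f_p$ and $f^*$ by
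\[
f(\cos\theta)=\sum_{p\ge0}\hat f_p\cos p\theta,\qquad f^*(\theta)=\sum_{p\ge1}\hat f_p\sin p\theta .
\]
Put $\theta_j=\arccos t_j$, $\mathcal A=\sum_j\alpha_j$, $\alpha_j^\pm=\frac{\alpha_j}2\pm\beta_j$ and $T_{jl}=T(t_j,t_l)$, where
\[
T(x,y)=\frac{|x-y|}{1-xy+\sqrt{(1-x^2)(1-y^2)}} .
\]
For $j\in\{0,m+1\}$, let $\nu_j=-\frac1{24}$ if $t_j$ is soft and $\nu_j=\frac{\alpha_j^2}2-\frac18$ if $t_j$ is hard. With $G$ the Barnes function, set
\begin{equation}\label{Fn}
\mathcal N_n=e^{C_1n^2+C_2n},\qquad
F_n(\vec\alpha,\vec\beta)=\mathcal N_n\,n^{C_3}e^{C_4}\,\frac{\prod_{j=1}^mG(1+\alpha_j^+)G(1+\alpha_j^-)}{\prod_{j=0}^{m+1}G(1+\alpha_j)},
\end{equation}
where
\begin{align*}
C_1&=-\log2-\tfrac12\hat V_0-\tfrac12\int V\,d\mu_V,\qquad C_2=\log(2\pi)+\int(W+\log\omega)\,d\mu_V,\\
C_3&=\nu_0+\nu_{m+1}+\sum_{j=1}^m\Big(\frac{\alpha_j^2}4-\beta_j^2\Big),\\
C_4&=C_*+\nu_0\log(\pi\psi(-1))+\nu_{m+1}\log(\pi\psi(1))+2\sum_{1\le j<l\le m}\beta_j\beta_l\log T_{jl}\\
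&\quad+\sum_{j=1}^m\Big(\frac{\alpha_j^2}4\log(\pi\rho(t_j))-\beta_j^2\log\big(4\pi\rho(t_j)(1-t_j^2)\big)+i\mathcal A\beta_j\arcsin t_j\Big)\\
&\quad+\sum_{0\le j<l\le m+1}\Big(\frac{i\pi}2(\alpha_l\beta_j-\alpha_j\beta_l)-\frac{\alpha_j\alpha_l}2\log(2|t_j-t_l|)\Big)\\
&\quad+\frac18\sum_{p\ge1}p\,\hat W_p^2+\frac{\mathcal A}2\hat W_0-\sum_{j=0}^{m+1}\Big(\frac{\alpha_j}2W(t_j)+i\beta_jW^*(\theta_j)\Big).
\end{align*}
Here $\log\omega$ is the exponent in \eqref{omega}. For the three types, $C_*$ equals respectively
\[
\zeta'(-1)+\tfrac{\log2}{12},\qquad 2\zeta'(-1)+\tfrac{\alpha_0}2\log(2\pi),\qquad
3\zeta'(-1)+\tfrac{\log2}{12}+\tfrac{\alpha_0+\alpha_{m+1}}2\log(2\pi)-\tfrac{\alpha_0^2+\alpha_{m+1}^2}2\log2 .
\]
The function $F_n$ is entire in $\vec\beta$. Let $\beta_{\max}=\max_j|\Re\beta_j|$. In this notation, \cite[Theorems 1.1--1.3]{CG} read as follows.

\begin{theorem}[from \cite{C,CG}]\label{thm:old}
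Let $V$ be real analytic on $\mathcal I$, and let $W$ be real, locally H\"older continuous, and analytic near $[-1,1]$. If the $t_j$ are fixed and $\beta_{\max}<\frac14$, then $D_n=F_n\,\big(1+\bigO(n^{-1+4\beta_{\max}}\log n)\big)$.
\end{theorem}

We measure the separation of the singularities by
\[
\Delta=\min_{0\le j\le m}\mu_V([t_j,t_{j+1}]).
\]
Thus $n\Delta$ is roughly the expected number of eigenvalues in the least populated interval. For $k\in\R^m$, $|k|$ is the Euclidean norm.

\begin{theorem}[complete expansion, for all three types]\label{thm:main}
Let $V$ and $W$ satisfy the assumptions stated after \eqref{Dn}. There are polynomials $c_0=1,c_1,c_2,\dots$ in $(\vec\alpha,\vec\beta)$, depending on $V,W,\vec t$ but not on $n$, such that the sums
\begin{equation}\label{Sigma}
\Sigma_n^K=\sum_{\substack{k\in\Z^m,\ r\ge0\\|k|^2+r\le K}}(-1)^{n(k_1+\dots+k_m)}\,F_n(\vec\alpha,\vec\beta+k)\,\frac{c_r(\vec\alpha,\vec\beta+k)}{n^r}
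\end{equation}
have the following properties. Fix $\epsilon>0$ and a compact set $\Omega$ of parameters $(\vec\alpha,\vec\beta)$ with $\Re\alpha_j>-1$ and $\vec\beta\in\C^m$. There are $C,c>0$, independent of $K$, $k$ and $r$, such that as $n\to\infty$, uniformly on $\Omega$ and uniformly for all $\vec t$ with $n\Delta\ge n^\epsilon$:
\begin{itemize}
\item[(a)] $D_n=\Sigma_n^K+\bigO\big(n^{C-cK}|\mathcal N_n|\big)$ for every $K\in\mathbb N$;
\item[(b)] $c_r=\bigO(\Delta^{-r})$, and the term $(k,r)$ of \eqref{Sigma} is $\bigO\big(n^{C}(n\Delta)^{-|k+\Re\vec\beta|^2-r}|\mathcal N_n|\big)$;
\item[(c)] if the parameters are positive, then $D_n=\Sigma_n^K+\bigO\big((n\Delta)^{-K-1}F_n\big)$ for every $K\in\mathbb N$.
\end{itemize}
\end{theorem}

Since $K$ is arbitrary, the sums \eqref{Sigma} approximate $D_n/\mathcal N_n$ to within any power of $1/n$. The $c_r$ are given by finite residue formulas, see \eqref{qk}, \eqref{q0} and \eqref{cr}. By \eqref{period}, the next statement covers every $\vec\beta\in\C^m$.

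\begin{corollary}[leading term with optimal error]\label{cor:lead}
Suppose that $\Delta$ is bounded below and $\beta_{\max}\le\frac12$. Let $\mathcal K$ be the set of $k$ with $k_j\in\{0,-\sgn\Re\beta_j\}$ for all $j$. Then, uniformly for $(\vec\alpha,\vec\beta)$ in compact sets,
\begin{equation}\label{lead}
D_n=\sum_{k\in\mathcal K}(-1)^{n(k_1+\dots+k_m)}F_n(\vec\alpha,\vec\beta+k)+\bigO\Big(\frac{|F_n(\vec\alpha,\vec\beta)|}{n}\Big).
\end{equation}
In particular, $D_n=F_n\,(1+\bigO(n^{-1+2\beta_{\max}}))$ for $\beta_{\max}<\frac12$. If $m=1$, $0<\Re\beta_1<\frac12$ and $\alpha_1^+\ne0$, then $|D_n/F_n-1|$ is exactly of order $n^{-1+2\beta_{\max}}$.
\end{corollary}

\begin{remark}
Some restriction on $n\Delta$ is needed, because Painlev\'e functions enter when $n\Delta$ stays bounded \cite{CF}. We do not cover the window in which $n\Delta\to\infty$ more slowly than every power of $n$. Nor do we treat multi-cut potentials, or the Toeplitz and sine kernel determinants for which the conjectures of \cite{KKMST,Koz,IAC} were formulated.
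\end{remark}

\section{Applications}

Consider $n$ eigenvalues with joint density proportional to
\[
\prod_{j<l}(x_l-x_j)^2\prod_j|1+x_j|^{\alpha_0}|1-x_j|^{\alpha_{m+1}}e^{-nV(x_j)}\qquad\text{on }\mathcal I^n,
\]
with real edge exponents. By Heine's formula, $\E\prod_je^{W(x_j)}\prod_{l=1}^m|x_j-t_l|^{\alpha_l}e^{i\pi\beta_l\sgn(t_l-x_j)}$ is a ratio of two determinants \eqref{Dn}.

\paragraph{Correlations of the characteristic polynomial.} Theorem \ref{thm:main}(c) with $K=0$ gives the joint exponential moments of the logarithm of the characteristic polynomial at $m$ points, with relative error $\bigO(1/(n\Delta))$. The points may be at mesoscopic distances from each other and from the edges. Moments of $\prod_j(t_l-x_j)$ of odd order correspond to $\beta_l=\frac12$, and are covered by Corollary \ref{cor:lead}.

\paragraph{Parity and law of the counting function.} Take $m=1$, fix $t=t_1$, and let $\mathsf n$ be the number of eigenvalues larger than $t$. Put
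\begin{gather*}
\mathcal L=4\pi n\rho(t)(1-t^2),\qquad
\Upsilon=2\pi n\mu_V([t,1])-(\alpha_0+\alpha_2)\arcsin t+\tfrac\pi2(\alpha_0-\alpha_2),\\
\Phi_n(\beta)=e^{-i\beta\Upsilon}\mathcal L^{-\beta^2}G(1+\beta)G(1-\beta).
\end{gather*}

\begin{corollary}
As $n\to\infty$, uniformly in $p\in\Z$,
\[
\E(-1)^{\mathsf n}=\frac{2G(\frac12)G(\frac32)}{\mathcal L^{1/4}}\cos\frac\Upsilon2+\bigO(n^{-5/4}),\qquad
\mathbb P(\mathsf n=p)=\int_{-1}^1e^{2\pi ip\beta}\Phi_n(\beta)\,d\beta+\bigO(n^{-1}).
\]
\end{corollary}

\begin{proof}
With $\alpha_1=0$ and $W=0$ we have $\E e^{-2\pi i\beta\mathsf n}=e^{-i\pi n\beta}D_n(\beta)/D_n(0)$. By \eqref{lead}, this equals $\Phi_n(\beta)+\Phi_n(\beta-\sgn\beta)+\bigO(n^{-1-\beta^2})$ uniformly for $0<|\beta|\le\frac12$. Set $\beta=\frac12$ for the first formula, and take Fourier coefficients for the second.
\end{proof}

\subsection*{Outline}

We solve a Riemann--Hilbert (RH) problem only for positive weights, and we never integrate in $\vec\alpha$ or $\vec\beta$. Section \ref{sec:id} expresses $\partial_W\log D_n$ and the increment of $\log D_n$ in $n$ through the RH problem. Section \ref{sec:RH} expands both to all orders. The coefficients oscillate with $n$. In Section \ref{sec:W} we remove the oscillations by averaging over a family of backgrounds $W$, and then sum over $n$. Theorem \ref{thm:old} supplies the constant of summation. Section \ref{sec:V} computes the non-oscillating coefficients and proves uniformity in $\vec t$. Section \ref{sec:per} shows that \eqref{period} forces the oscillating terms to be shifts of the non-oscillating ones. Section \ref{sec:ext} passes to complex parameters.

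The parametrices are those of \cite{DKMVZ,KMVV,DIK,C,CG}. Summing over $n$ and then using analyticity in $\vec\beta$ is an idea of \cite{DIK2}, where the weight is independent of $n$. Bounding a complex weight by its modulus in order to continue asymptotics analytically is also a familiar device, see \cite{J}. Analytic data on shrinking neighbourhoods were used in \cite{CFLW}.

\paragraph{Notations.} We put $\mu_j=\mu_V([t_j,1])$ and $d_j=\min_{l\ne j}|t_j-t_l|$. From the form of $\rho$, for each fixed $c\in(0,1)$,
\begin{equation}\label{dj}
\mu_V([t_j-cd_j,t_j+cd_j])\gtrsim\Delta,\qquad d_j\gtrsim\Delta^2,\qquad\text{and}\quad \rho(t_j)d_j\gtrsim\Delta\ \text{ for }1\le j\le m.
\end{equation}
For a Laurent polynomial $P$ in $Z=(Z_1,\dots,Z_m)$, $[P]_k$ is the coefficient of $Z^k=\prod_jZ_j^{k_j}$. An exponent $C$ in $n^C$ may change from line to line but never depends on $K$, $k$ or $r$; implied constants may. We assume $\epsilon\le\frac12$ without loss of generality.

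\section{Localization and differential identities}\label{sec:id}

Throughout Sections \ref{sec:id}--\ref{sec:V}, the parameters are positive unless stated otherwise.

\subsection{The equilibrium measure}

For smooth $f$, let
\[
\tilde f(z)=\frac1\pi\int_{-1}^1\frac{f(x)-f(z)}{x-z}\frac{dx}{\sqrt{1-x^2}},\qquad\phi_f(z)=\sqrt{z^2-1}\,\tilde f(z),
\]
where $\sqrt{z^2-1}\sim z$ at infinity. The map $f\mapsto\tilde f$ sends the Chebyshev polynomial $T_p$ to $U_{p-1}$. Hence $\phi_{f,+}(\cos\theta)=if^*(\theta)$. If $f$ is entire, then $f-\phi_f=\sum_p\hat f_p(z+\sqrt{z^2-1})^{-p}$ is bounded and analytic off $[-1,1]$. Every smooth odd $2\pi$-periodic function is $f^*$ for some smooth $f$.

Expanding the equality in \eqref{EL} in Chebyshev polynomials gives
\begin{equation}\label{tau}
\rho=\frac{\tau}{\pi\sqrt{1-x^2}},\qquad\tau=1-\tfrac12\big(x\tilde V+(x^2-1)\tilde V'\big),\qquad\mu_V([\cos\theta,1])=\frac\theta\pi-\frac{V^*(\theta)}{2\pi}.
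\end{equation}
The function $\tau$ vanishes at the soft edges, and \eqref{tau} extends $\psi$ smoothly beyond $[-1,1]$. Let $g(z)=\int\log(z-x)d\mu_V(x)$ and $\xi=g+\frac12(\ell-V)$. Then $\xi'=\tau/\sqrt{z^2-1}$. In particular, the inequality in \eqref{EL} holds next to a soft edge for as long as $\psi>0$.

\subsection{Localization}

Extend $V$ and $W$ smoothly across the hard edges. Fix a compact interval $\mathcal J$, containing $[-1,1]$ in its interior, near which $V$ and $W$ are smooth and $\psi>0$. Fix a smooth $0\le\chi\le1$, supported in the interior of $\mathcal J$ and equal to $1$ near $[-1,1]$. Let $L_n(V,W)$ be the logarithm of the $n\times n$ Hankel determinant of $\chi w$ on $\mathcal I$.

\begin{lemma}\label{lem:loc}
We have $\log D_n=L_n(V,W)+\bigO(e^{-cn})$. This is uniform in $\vec t$, for $(\vec\alpha,\vec\beta)$ in compact sets, and for $W$ in bounded subsets of a finite-dimensional space.
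\end{lemma}

\begin{proof}
Let $p_0,p_1,\dots$ be the orthonormal polynomials of $\chi w$. The ratio of the two determinants is $\det(I+\mathsf G)$, where $\mathsf G=(\int p_jp_l(1-\chi)w)_{j,l<n}\ge0$. So it lies between $1$ and $e^{\tr\mathsf G}$.

Let $U=\Re g$, $l<n$ and $A=\max_{[-1,1]}|p_l|e^{-nU}$. By the maximum principle, $|p_l|\le Ae^{nU}$ on $\C$. Since $U$ is H\"older continuous, Cauchy's estimate gives $|p_l|e^{-nU}\ge A/2$ on a subinterval of $[-1,1]$ of length $n^{-C}$. Thus $1\ge\int_{-1}^1p_l^2w\ge n^{-C}A^2e^{-n\ell}$. It follows that $p_l^2w\le n^Ce^{n(2U-V+\ell)}e^W\omega$ on $\mathcal I$. By \eqref{EL} and the growth of $V$, the integral of this bound over the support of $1-\chi$ is exponentially small.
\end{proof}

The quantity $L_n$ depends only on $V$ and $W$ near $\mathcal J$, so we may take them in $C_c^\infty(\R)$. All estimates on $L_n$ below are uniform for $(\vec\alpha,\vec\beta)$ in compact sets and for $V$, $W$ and test functions $h$ in bounded subsets of $C^\infty$, provided that $\tau$ vanishes at the soft edges and $\psi$ is bounded below on $\mathcal J$.

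\subsection{Identities}

From now on, $\E$ refers to the $n$-point ensemble with weight $\chi w$, and $\kappa_l>0$ is the leading coefficient of $p_l$. Heine's formula gives
\begin{equation}\label{dW}
\partial_sL_n(V,W+sh)|_{s=0}=\E\sum_{i=1}^n h(x_i).
\end{equation}
Since $e^{-(n+1)V+W}=e^{-nV+(W-V)}$, we also have
\begin{equation}\label{dn}
L_{n+1}(V,W)=L_n(V,W-V)+\log\kappa_n^{-2}(V,W-V).
\end{equation}
The matrix
\[
Y(z)=\begin{pmatrix}\kappa_n^{-1}p_n(z)&\frac{\kappa_n^{-1}}{2\pi i}\int_{\mathcal I}\frac{p_n\chi w}{x-z}dx\\[3pt]-2\pi i\kappa_{n-1}p_{n-1}(z)&-\kappa_{n-1}\int_{\mathcal I}\frac{p_{n-1}\chi w}{x-z}dx\end{pmatrix}
\]
solves the RH problem of Fokas, Its and Kitaev \cite{FIK}: $Y_+=Y_-\left(\begin{smallmatrix}1&\chi w\\0&1\end{smallmatrix}\right)$ on $\mathcal I$, and $Y=(I+\bigO(z^{-1}))z^{n\sigma_3}$ at infinity. By orthogonality and the Christoffel--Darboux formula, $[Y^{-1}Y']_{11}=\E\sum_i(z-x_i)^{-1}$. Hence, for entire $h$ and a positively oriented contour $\mathcal C$ around the support of $\chi$,
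\begin{equation}\label{Yid}
\E\sum_i h(x_i)=\frac1{2\pi i}\oint_{\mathcal C}[Y^{-1}Y']_{11}\,h\,dz,\qquad\kappa_n^{-2}=-2\pi i\lim_{z\to\infty}z^{n+1}Y_{12}(z).
\end{equation}

\section{Steepest descent analysis}\label{sec:RH}

\subsection{Global and local parametrices}

In this subsection, $V$ and $W$ are analytic. Let $S$ be obtained from $e^{n\ell\sigma_3/2}Ye^{-n(g+\ell/2)\sigma_3}$ by opening lenses between consecutive $t_j$, as in \cite[Sections 5.2--5.3]{CG}. Its jumps on the lens boundaries and on $\mathcal I\setminus[-1,1]$ are
\begin{equation}\label{JS}
\begin{pmatrix}1&0\\\omega^{-1}e^{-W-2n\xi}&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&\chi\omega e^{W+2n\xi}\\0&1\end{pmatrix}.
\end{equation}
On $(-1,1)$, it has the same jump as $P^{(\infty)}=N\sD^{-\sigma_3}$, where $a=\big(\frac{z-1}{z+1}\big)^{1/4}$ and
\[
N=\frac12\begin{pmatrix}a+a^{-1}&-i(a-a^{-1})\\i(a-a^{-1})&a+a^{-1}\end{pmatrix},\qquad
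\sD(z)=\exp\bigg(\frac{\sqrt{z^2-1}}{2\pi}\int_{-1}^1\frac{W+\log\omega}{\sqrt{1-x^2}}\frac{dx}{z-x}\bigg).
\]
The explicit form of $\sD$ in \cite[Section 5.4]{CG} gives
\begin{equation}\label{Dprime}
\frac{2\sD'}{\sD}=W'+\frac{\omega'}\omega-\Gamma_0,\qquad
\Gamma_0(z)=\phi_W'(z)+\frac1{\sqrt{z^2-1}}\bigg(\mathcal A-\sum_{l=1}^m\frac{2i\beta_l\sqrt{1-t_l^2}}{z-t_l}\bigg).
\end{equation}
Near $t_j$ with $1\le j\le m$, the functions $N$ and $\sqrt{z^2-1}$ are continued from the upper half-plane. For $0\le j\le m+1$, define near $t_j$
\begin{equation}\label{phij}
\xi_j(z)=\int_{t_j}^z\frac{\tau(s)\,ds}{\sqrt{s^2-1}},\qquad\varphi_j(z)=\int_{t_j}^z\Big(\Gamma_0+2\beta_j\frac{\xi_j'}{\xi_j}\Big)ds.
\end{equation}
In the bulk, the poles at $t_j$ cancel and both functions are analytic. At an edge, both are $\sqrt{z-t_j}$ times an analytic function. Finally, let $Z_0=Z_{m+1}=1$, and for $1\le j\le m$ let
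\begin{equation}\label{Zj}
Z_j^{-1}=\frac{\Gamma(1+\alpha_j^-)}{\Gamma(1+\alpha_j^+)}\,\frac{\big(4\pi n\rho(t_j)(1-t_j^2)\big)^{2\beta_j}}{\prod_{1\le l\le m,\,l\ne j}T_{jl}^{2\beta_l}}\,
e^{i\left(2\pi n\mu_j+W^*(\theta_j)+\mathcal A\theta_j-\frac\pi2\alpha_j-\pi\sum_{l>j}\alpha_l\right)}.
\end{equation}
For positive parameters, $|Z_j|=1$.

\begin{lemma}[{\cite[Sections 5.5--5.7]{CG}, \cite[Section 4]{C}}]\label{lem:par}
In a disk $\mathcal D_j$ around $t_j$ there is a parametrix $P^{(j)}$, of determinant $1$, such that $S(P^{(j)})^{-1}$ is analytic in $\mathcal D_j$ and
\begin{equation}\label{J}
J:=P^{(j)}(P^{(\infty)})^{-1}=N\Lambda_j^{\sigma_3}\,\Psi_j(n\xi_j)\,\Lambda_j^{-\sigma_3}N^{-1},\qquad\Lambda_j^2=Z_j^{-1}e^{\varphi_j}.
\end{equation}
The function $\Psi_j$ depends only on $\alpha_j$, $\beta_j$ and the type of the point $t_j$. It has an expansion $\Psi_j(\zeta)\sim I+\sum_{r\ge1}\Psi_{j,r}\zeta^{-r}$ as $\zeta\to\infty$, uniform in the direction and locally uniform in the parameters. The entries of $\Psi_{j,r}$ are polynomials in $\alpha_j,\beta_j$.
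\end{lemma}

This is the standard construction with confluent hypergeometric functions in the bulk, Airy functions at a soft edge and Bessel functions at a hard edge. In each case, $\Lambda_j^2$ is $e^W\omega\sD^{-2}\xi_j^{2\beta_j}$ times a constant. This gives \eqref{phij}, and \eqref{Zj} comes from the value at $t_j$ of the analytic prefactor in \cite[Section 5.5]{CG}. We have moved the Gamma functions of the bulk model into $Z_j$. What remains is the asymptotic series of the Whittaker functions:
\[
\Psi_j(-\tfrac\zeta2)\sim\begin{pmatrix}{}_2F_0(\alpha_j^+,-\alpha_j^-;-\frac1\zeta)&\frac{\alpha_j^+}\zeta\,{}_2F_0(1-\alpha_j^+,1+\alpha_j^-;\frac1\zeta)\\[4pt]-\frac{\alpha_j^-}\zeta\,{}_2F_0(1+\alpha_j^+,1-\alpha_j^-;-\frac1\zeta)&{}_2F_0(-\alpha_j^+,\alpha_j^-;\frac1\zeta)\end{pmatrix}.
\]

\subsection{The formal solution}

Treat $Z$ as an independent variable and expand \eqref{J} as $J=I+\sum_{r\ge1}J_rn^{-r}$. Each $J_r$ is meromorphic at $t_j$. At an edge, this holds because $\xi_j$ and $\varphi_j$ change sign across the cut, while conjugation by the jump $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ of $N$ multiplies $\Psi_{j,r}$ by $(-1)^r$.

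There is a unique formal series $R=I+\sum_{r\ge1}R_r(z)n^{-r}$, with $R_r$ rational, vanishing at infinity and having poles only at the $t_j$, such that $RJ^{-1}$ is analytic at each $t_j$. Indeed, $R_r$ is the sum of the principal parts of the coefficient of $n^{-r}$ in $R(I-J^{-1})$. By Liouville's theorem, $\det R=1$. For $r\ge1$, define $M_r$, $A_r$ and $B_r$ by
\begin{gather}
\sum_rM_rn^{-r}=[N^{-1}R^{-1}R'N]_{11}=\tfrac12\tr\big(R^{-1}R'N\sigma_3N^{-1}\big),\label{Mr}\\
A_r(h)=\sum_{j=0}^{m+1}\Res_{t_j}(M_r\phi_h),\qquad\sum_rB_rn^{-r}=\log\Big(1-2i\lim_{z\to\infty}zR_{12}(z)\Big).\label{ArBr}
\end{gather}
Since $\sqrt{z^2-1}\,N\sigma_3N^{-1}$ is a polynomial, $\sqrt{z^2-1}\,M_r$ is rational.

These quantities involve only finitely many Taylor coefficients of $\psi$, $\tilde W$ and $\tilde h$ at the $t_j$. They are therefore defined for smooth data. They are Laurent polynomials in $Z$. Their coefficients are independent of $n$, and are polynomials in $\vec\alpha$, $\vec\beta$ and the Taylor coefficients of $\tilde W$. They depend on $V$ and $W$ only through $\xi_j$ and $\varphi_j$.

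\begin{lemma}\label{lem:bounds}
Let $\mathcal D_j$ have radius $\varrho_j\le cd_j$, with $c$ small. Suppose that $\psi$ and $\tilde W$ are analytic in $\mathcal D_j$, and bounded together with their derivatives. Put $\Delta_j=\mu_V(\mathcal D_j\cap\R)$ and $\Delta_*=\min_j\Delta_j$. Then, for $|Z_1|=\dots=|Z_m|=1$ and for complex $\vec\alpha,\vec\beta,W$ in bounded sets,
\begin{gather*}
R_rN=\bigO(\Delta_*^{-r}\varrho_j^{-1/2})\quad\text{and}\quad M_r=\bigO(\Delta_*^{-r}\varrho_j^{-1})\quad\text{on }\partial\mathcal D_j,\\
\lim_{z\to\infty}zR_r(z)=\bigO(\Delta_*^{-r}),\qquad\Res_{t_j}(\xi_jM_{r+1})=\bigO(\Delta_*^{-r}).
\end{gather*}
\end{lemma}

\begin{proof}
We first check that $\varphi_j=\bigO(1)$ in $\mathcal D_j$. The terms in $W$ and $\mathcal A$ are clearly bounded. For $l\ne j$, we have $1-t_l^2\lesssim|z^2-1|+|z-t_l|$, so the $\beta_l$-term of $\Gamma_0$ is $\bigO(d_j^{-1}+d_j^{-1/2}|z^2-1|^{-1/2})$. Its integral along a radius is bounded. The two $\beta_j$-terms of the integrand add up to $\bigO(d_j^{-1})$.

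On a circle around $t_j$ of radius comparable to $\varrho_j$, we have $|\xi_j|\asymp\Delta_j$. So the coefficients of $\Theta:=N^{-1}(I-J^{-1})N$ satisfy $\Theta_r=\bigO(\Delta_j^{-r})$ there.

The definition of $R$ says that $R(y)=I+\frac1{2\pi i}\oint\frac{R(s)(I-J(s)^{-1})}{y-s}ds$, where the integral is over small circles around all the $t_j$. Set
\[
\mathsf K(z,y)=\frac{N(z)^{-1}R(z)^{-1}R(y)N(y)}{y-z},\qquad\mathsf K_0(z,y)=\frac{N(z)^{-1}N(y)}{y-z}.
\]
Subtracting the formulas for $R(y)$ and $R(z)$ gives $\mathsf K(z,y)=\mathsf K_0(z,y)+\frac1{2\pi i}\oint\mathsf K(z,s)\Theta(s)\mathsf K_0(s,y)ds$. By iteration, the coefficient $\mathsf K_r(z,y)$ of $n^{-r}$ is the sum, over all $p\ge1$ and all $r_1+\dots+r_p=r$ with $r_i\ge1$, of
\begin{equation}\label{chain}
\frac1{(2\pi i)^p}\oint\cdots\oint\mathsf K_0(z,s_1)\Theta_{r_1}(s_1)\mathsf K_0(s_1,s_2)\cdots\Theta_{r_p}(s_p)\mathsf K_0(s_p,y)\,ds_1\cdots ds_p.
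\end{equation}
Here $s_i$ runs over the circles $|s-t_j|=2^{i-p-1}\varrho_j$, $0\le j\le m+1$. The same formula gives $R_r(y)N(y)$ if $\mathsf K_0(z,s_1)$ is replaced by $N(s_1)$. Also, $M_r(z)=\frac12\tr(\sigma_3\mathsf K_r(z,z))$.

Let $z$ and $y$ lie on two different circles among these and the $\partial\mathcal D_j$, with centres $t_j$ and $t_l$. Then $|z-y|\gtrsim\max(\varrho_j,\varrho_l)$, $|z\pm1|\gtrsim\varrho_j$ and $|y\pm1|\gtrsim\varrho_l$. Hence $|a(y)/a(z)|^{\pm4}\lesssim|z-y|^2/(\varrho_j\varrho_l)$. The entries of $N(z)^{-1}N(y)$ are linear combinations of $(a(y)/a(z))^{\pm1}$, so
\[
\mathsf K_0(z,y)=\bigO\big((\varrho_j\varrho_l)^{-1/2}\big),\qquad N(z)^{\pm1}=\bigO(\varrho_j^{-1/2}).
\]
In \eqref{chain}, the length of each circle cancels two factors $\varrho^{-1/2}$. This proves the first two bounds. The third follows because $\lim zR(z)=\frac1{2\pi i}\oint RN\,\Theta\,N^{-1}ds$.

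For the last bound, insert \eqref{chain} in $\oint_{\partial\mathcal D_j}\xi_jM_{r+1}dz$ and expand according to the circles chosen. If no $s_i$ circles $t_j$, the integrand is analytic for $z\in\mathcal D_j$, because $\xi_jN\sigma_3N^{-1}$ is. Such terms vanish. Every other term contains a factor $\Delta_j^{-1}$, which cancels $|\xi_j|\asymp\Delta_j$.
\end{proof}

\subsection{Small norm RH problem}

Let $B_0=\log(\pi\sD(\infty)^2)$ and
\[
A_0(h)=\frac14\sum_{p\ge1}p\,\hat W_p\hat h_p+\frac{\mathcal A}2\hat h_0-\sum_{j=0}^{m+1}\Big(\frac{\alpha_j}2h(t_j)+i\beta_jh^*(\theta_j)\Big).
\]

\begin{proposition}\label{prop:RH}
Let $V,W,h$ be smooth and let $Z$ be given by \eqref{Zj}. For every $K$, uniformly for $n\Delta\ge n^\epsilon$,
\begin{align*}
\E\sum_ih(x_i)&=n\int h\,d\mu_V+\sum_{r=0}^KA_r(h)n^{-r}+\bigO(n^{C-\epsilon K}),\\
\log\kappa_n^{-2}&=-n\ell+\sum_{r=0}^KB_rn^{-r}+\bigO(n^{C-\epsilon K}).
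\end{align*}
For fixed $\vec t$, both errors are $\bigO(n^{-K-1})$.
\end{proposition}

\begin{proof}
\emph{Analytic approximation.} Let $\delta=n^{-1/4}$. Multiply the Fourier transforms of $V,W,h$ by $\eta(\delta\,\cdot)$, where $\eta\in C_c^\infty$ is even, real, and equal to $1$ near $0$. The resulting functions are entire, and each of their derivatives is bounded on $|\Im z|\le2\delta$ uniformly in $\delta$. They differ from $V,W,h$ by $\bigO(n^{-\infty})$ in every $C^p(\R)$.

Adding $b_1x+b_2x^2$ to $V$ changes $\tau(\pm1)$ by $\frac12(\mp b_1-b_2)$. So a further correction of size $\bigO(n^{-\infty})$ makes $\tau$ vanish at the soft edges. The weight has now changed by a factor $1+\bigO(n^{-\infty})$, and so both left-hand sides have changed by $\bigO(n^{-\infty})$. The same holds for the right-hand sides, since $d_j\gtrsim n^{-2}$. It therefore suffices to treat the entire approximants.

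\emph{Contours.} Choose $\varrho_j$ so that $\Delta_j=c_0n^{\epsilon-1}$. By \eqref{dj}, we have $\varrho_j\le cd_j$ if $c_0$ is small. Also $n^{-2}\lesssim\varrho_j\lesssim n^{-1/3}$, so the disks lie well inside the strip $|\Im z|<\delta$.

Between the disks, take the lens boundaries to be uniformly Lipschitz graphs at height $|y|\asymp n^{\epsilon-1}/\rho(x)$. This height is $\lesssim1-x^2$. Between the graph and the axis we have $\partial_{|y|}\Re\xi=\pi\Re\rho(x+iy)\asymp\rho(x)$. Hence $n\Re\xi\gtrsim n^\epsilon$ on the lens boundaries. Outside the disks, we also have $n\Re\xi\lesssim-n^\epsilon$ on $(\mathcal I\cap\mathcal J)\setminus[-1,1]$, because $\psi>0$. All other factors in \eqref{JS}, and $P^{(\infty)}$, are $\bigO(n^C)$ outside the disks.

\emph{The error.} Let $R^{[K]}$ be the sum of the terms of order at most $K$ of $R$ outside the disks, and of $RJ^{-1}$ inside them. By Lemma \ref{lem:bounds} and the maximum principle, the term of order $r$ is $\bigO(n^{C-\epsilon r})$. In particular, $\det R^{[K]}=1+\bigO(n^{C-\epsilon K})$. Let $P=P^{(\infty)}$ outside the disks and $P=P^{(j)}$ in $\mathcal D_j$. For large $K$, put
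\[
\widehat R=\sD(\infty)^{-\sigma_3}SP^{-1}(R^{[K]})^{-1}.
\]
Then $\widehat R(\infty)=I$. By Lemma \ref{lem:par}, the jump of $\widehat R$ on the circles is $I+\bigO(n^{C-\epsilon K})$. Its other jumps are $I+\bigO(e^{-cn^\epsilon})$. The contour consists of boundedly many circles and uniformly Lipschitz graphs, so its Cauchy operator is bounded on $L^2$ uniformly in $n$ \cite{Da}.

Let $\mathcal C$ be the boundary of the rectangle $\{\Re z\in\mathcal J,\ |\Im z|\le\delta\}$. Small norm theory \cite{DKMVZ} shows that $\widehat R-I$ and $\widehat R'$ are $\bigO(n^{C-\epsilon K})$ on $\mathcal C$, and that so is $\lim_{z\to\infty}z(\widehat R-I)$.

\emph{Conclusion.} On and outside $\mathcal C$,
\[
Y=e^{-n\ell\sigma_3/2}\sD(\infty)^{\sigma_3}\widehat R\,R^{[K]}N\sD^{-\sigma_3}e^{n(g+\ell/2)\sigma_3}.
\]
Since $N_{12}\sim\frac i{2z}$ at infinity, \eqref{Yid} and the third bound of Lemma \ref{lem:bounds} give the expansion of $\log\kappa_n^{-2}$. Since $[N^{-1}N']_{11}=0$, on $\mathcal C$ we have
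\[
[Y^{-1}Y']_{11}=ng'-\frac{\sD'}{\sD}+\sum_{r=1}^KM_rn^{-r}+\bigO(n^{C-\epsilon K}).
\]
Insert this in \eqref{Yid}. The first term gives $n\int h\,d\mu_V$, and by \eqref{Dprime} the second gives $A_0(h)$. Next, $M_r(h-\phi_h)$ is analytic off $[-1,1]$ and $\bigO(z^{-2})$ at infinity, while $M_r\phi_h$ is meromorphic. Thus $\frac1{2\pi i}\oint_{\mathcal C}M_rh\,dz=A_r(h)$.

The statements for small $K$, and for fixed $\vec t$, follow by using a larger $K$ and discarding terms.
\end{proof}

\section{Integration in $W$ and summation in $n$}\label{sec:W}

In this section, $\vec t$ is fixed. Let
\begin{equation}\label{Xj}
X_j=e^{-2\pi in\mu_j}n^{-2\beta_j}.
\end{equation}
By \eqref{Zj}, $Z_j/X_j$ is independent of $n$, and is continuous and unimodular for $\vec\beta\in i\R^m$. The next lemma allows us to compare coefficients.

\begin{lemma}\label{lem:extract}
Let $f_n(\vec\beta)=\sum_kb_k(\vec\beta)X^k+o(1)$ locally uniformly on $i\R^m$, where the sum is finite and the $b_k$ are continuous. For all $k\in\Z^m$, $y^0\in\R^m$ and $T>0$,
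\[
\lim_{n\to\infty}\Big(\frac{\log n}{2\pi}\Big)^{m/2}\int_{y^0+[-T,T]^m}f_n(iy)X^{-k}\,n^{-|y-y^0|^2/2}\,dy=b_k(iy^0).
\]
In particular, an expansion $\sum_{r\ge r_0}n^{-r}\sum_kb_{k,r}(\vec\beta)Z^k$ of this kind determines its coefficients.
\end{lemma}

\begin{proof}
Substitute $y=y^0+v/\sqrt{\log n}$. By dominated convergence, we may replace $b_{k'}(iy)$ by $b_{k'}(iy^0)$ and integrate over $\R^m$. The term $k'$ is then $b_{k'}(iy^0)n^{-2|k'-k|^2}$ times a unimodular factor, and this factor is $1$ for $k'=k$.
\end{proof}

For $1\le j\le m$, choose a smooth real $h_j$ such that $h_j^*=2\pi$ near $\theta_j$ and $h_j^*=0$ near all other $\theta_l$, $0\le l\le m+1$. For $v\in\R^m$, write $h_v=\sum_jv_jh_j$. By \eqref{phij}, \eqref{Zj} and \eqref{ArBr},
\begin{equation}\label{rot}
W\mapsto W+h_v\ \text{ multiplies $Z_j$ by $e^{-2\pi iv_j}$ and fixes every $\varphi_l$},\qquad A_r(h_j)=2\pi i\Res_{t_j}M_r.
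\end{equation}
Here ``fixes'' refers to the formal expansion at $t_l$, and $r\ge1$.

\begin{proposition}\label{prop:fixed}
There are Laurent polynomials $Q_r(Z)=\sum_kq_{k,r}Z^k$, with coefficients independent of $n$ and continuous in $\vec\beta$, such that for every $K$
\begin{equation}\label{Lexp}
L_n(V,W)=\log F_n+\sum_{r=1}^KQ_r(Z)n^{-r}+\bigO(n^{-K-1}).
\end{equation}
Moreover,
\begin{equation}\label{qk}
q_{k,r}=-\frac1{k_j}\Big[\Res_{t_j}M_r\Big]_k\qquad\text{whenever }k_j\ne0.
\end{equation}
\end{proposition}

\begin{proof}
Replacing $W$ by $W+sh$ multiplies $Z_j$ by $e^{-ish^*(\theta_j)}$. Integrate \eqref{dW} over $s\in[0,1]$ and use Proposition \ref{prop:RH}. We find that $L_n(V,W+h)-L_n(V,W)$ has an expansion to all orders of the form
\begin{equation}\label{class}
P_{-1}n+P_0+\sum_{r\ge1}P_r(Z)n^{-r}.
\end{equation}
Here $P_{-1}$ and $P_0$ do not involve $Z$. By \eqref{rot}, the coefficients of the Laurent polynomials $P_r$, $r\ge1$, do not change under $W\mapsto W+h_v$. Taking $h=-V$ and using \eqref{dn}, we see that
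\begin{equation}\label{incr}
L_{n+1}(V,W)-L_n(V,W)=\big(L_n(V,W-V)-L_n(V,W)\big)+\log\kappa_n^{-2}(V,W-V)
\end{equation}
has an expansion \eqref{class} with the same properties.

Let $\bar L_n=\int_{[0,1]^m}L_n(V,W+h_v)\,dv$. By \eqref{rot}, this average removes every $Z^k$ with $k\ne0$ from the expansion of \eqref{incr}. So $\bar L_{n+1}-\bar L_n$ has an expansion in pure powers $n^{-r}$, $r\ge-1$. By the Euler--Maclaurin formula, $\bar L_n$ has an expansion in $n^2$, $n$, $\log n$, $1$ and negative powers of $n$. On the other hand,
\[
L_n(V,W)-\bar L_n=-\int_{[0,1]^m}\big(L_n(V,W+h_v)-L_n(V,W)\big)\,dv
\]
has an expansion \eqref{class}. Adding the two, we get
\begin{equation}\label{pre}
L_n=a_1n^2+a_2n+a_3\log n+a_4+\sum_{r=1}^KQ_r(Z)n^{-r}+\bigO(n^{-K-1}).
\end{equation}
This holds with the uniformity stated in Section \ref{sec:id}. For $k\ne0$, $q_{k,r}$ does not change under $W\mapsto W+h_v$.

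We now identify the first four terms. Suppose that $V$ and $W$ agree near $\mathcal J$ with functions to which Theorem \ref{thm:old} applies. That theorem and Lemma \ref{lem:loc} show that the first four terms of \eqref{pre} equal $\log F_n$. Hence
\begin{equation}\label{unif1}
|L_n-\log F_n|\le C/n\qquad\text{for }n\ge n_0,
\end{equation}
with $C$ and $n_0$ uniform over bounded families of such data.

General $V$ and $W$ are limits, in $C^\infty$ near $\mathcal J$, of such data. Indeed, let $\chi_1$ be a cutoff equal to $1$ near $\mathcal J$ and supported in an interval on which $\psi>0$. For large $b$, the potential $V^\sharp=\chi_1V+(1-\chi_1)(x^2+b)$ satisfies \eqref{EL} with the measure \eqref{tau}. Mollify $W$ and $V^\sharp-x^2-b$ as in the proof of Proposition \ref{prop:RH}, including the correction at the soft edges. This produces entire data, which are one-cut regular for small $\delta$. Letting $\delta\to0$ at fixed $n$, we see that \eqref{unif1} holds for $V$ and $W$. Together with \eqref{pre}, this proves \eqref{Lexp}.

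Finally, let $v=1/(2k_j)$, and compare the coefficients of $Z^kn^{-r}$ in $L_n(V,W+vh_j)-L_n(V,W)$. By \eqref{Lexp}, the coefficient is $-2q_{k,r}$. By \eqref{dW} and \eqref{rot}, it is $2\pi i[\Res_{t_j}M_r]_k\int_0^ve^{-2\pi ik_js}ds=\frac2{k_j}[\Res_{t_j}M_r]_k$. This proves \eqref{qk}.
\end{proof}

\section{Integration in $V$ and uniformity in $\vec t$}\label{sec:V}

\begin{proposition}\label{prop:q0}
For $r\ge1$,
\begin{equation}\label{q0}
q_{0,r}=-\frac2r\sum_{j=0}^{m+1}\Big[\Res_{t_j}(\xi_jM_{r+1})\Big]_0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\vec t$, and let $\mu(\theta)=\frac\theta\pi-\frac1{2\pi}V^*(\theta)$ as in \eqref{tau}. Choose a smooth real $u$ such that $u^*(\theta)=-2\pi(\mu(\theta)-\mu_j)$ near each $\theta_j$, $0\le j\le m+1$. This is possible because these local expressions are odd about $0$ and $\pi$. Then $\phi_u=-2\xi_j$ at $t_j$, so the right-hand side of \eqref{q0} is $[A_{r+1}(u)]_0/r$.

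For $s$ near $1$, put $V_s=V+(s-1)u$. By \eqref{tau}, passing from $V$ to $V_s$ preserves every $\mu_j$, and multiplies $\rho$ by $s$ near every $t_j$. So it multiplies $\xi_j$ by $s$ and $Z_j$ by $s^{-2\beta_j}$, and it fixes $\varphi_j$. Consequently, for $r\ge1$, the Laurent polynomials $J_r$, $M_r$, $A_r(h)$ and $B_r$ are multiplied by $s^{-r}$. By \eqref{qk}, so is $q_{k,r}$ for $k\ne0$.

Integrate $\partial_sL_n(V_s,W)=-n\E\sum_iu(x_i)$ using Proposition \ref{prop:RH}, and compare the coefficients of $Z^0n^{-r}$. This gives
\begin{equation}\label{gam}
q_{0,r}(V_s)=\gamma_r+\frac{s^{-r}}r[A_{r+1}(u)]_0,
\end{equation}
where $A_{r+1}$ is computed for $V$ and $\gamma_r$ is independent of $s$. It remains to show that $\gamma_r=0$.

Let $s'=sn/(n+1)$, so that $(n+1)V_{s'}=nV_s+V-u$. As in \eqref{dn},
\begin{equation}\label{same}
L_{n+1}(V_{s'},W)-L_n(V_s,W)=\big(L_n(V_s,W+u-V)-L_n(V_s,W)\big)+\log\kappa_n^{-2}(V_s,W+u-V).
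\end{equation}
The function $u-V$ does not depend on $s$. Hence, for $r\ge1$, the coefficient of $Z^0n^{-r}$ on the right is $s^{-r}b_r$, with $b_r$ independent of $s$.

On the left we use \eqref{Lexp}, which is uniform in $s$. The constants $C_1(V_s)$ and $C_2(V_s)$ are polynomials in $s$ of degree at most $2$ and $1$, and $C_4(V_s)=C_4(V)+C_3\log s$. Since $(n+1)s'=ns$, the difference $\log F_{n+1}(V_{s'})-\log F_n(V_s)$ is a polynomial in $n$. The two values of $Z_j$ differ by the constant factor $e^{-2\pi i\mu_j}$. So by \eqref{gam}, the terms on the left that are free of $Z$ and contain negative powers of $n$ add up to $\sum_r\gamma_r\big((n+1)^{-r}-n^{-r}\big)$.

If $r$ were the first index with $\gamma_r\ne0$, we would get $-r\gamma_r=s^{-r-1}b_{r+1}$ for all $s$ near $1$. This is impossible.
\end{proof}

Formulas \eqref{qk} and \eqref{q0} show that $q_{k,r}$ is a polynomial in $\vec\alpha$, $\vec\beta$ and finitely many Taylor coefficients of $\tilde W$. It is therefore defined for complex parameters. To estimate it, replace $\psi$ and $\tilde W$ near each $t_j$ by Taylor polynomials of high degree; this does not change $q_{k,r}$. Apply Lemma \ref{lem:bounds} with $\varrho_j=cd_j$, and take Fourier coefficients on the torus $|Z_j|=1$. By \eqref{dj}, for complex parameters in bounded sets,
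\begin{equation}\label{qbound}
q_{k,r}=\bigO(\Delta^{-r})\qquad\text{uniformly in }\vec t.
\end{equation}
We now define the polynomials of Theorem \ref{thm:main} by
\begin{equation}\label{cr}
\exp\sum_{r\ge1}Q_r(Z)n^{-r}=\sum_{r\ge0}E_r(Z)n^{-r},\qquad c_r=[E_r]_0.
\end{equation}
By \eqref{qbound}, all coefficients of $E_r$ are $\bigO(\Delta^{-r})$.

\begin{proposition}\label{prop:unif}
For positive parameters and every $K$, uniformly for $n\Delta\ge n^\epsilon$,
\[
D_n=F_n\Big(\sum_{r=0}^KE_r(Z)n^{-r}+\bigO\big((n\Delta)^{-K-1}\big)\Big).
\]
\end{proposition}

\begin{proof}
Let $\varepsilon_n=L_n-\log F_n-\sum_{r=1}^KQ_r(Z)n^{-r}$. Passing from $n$ to $n+1$ multiplies $Z_j$ by $e^{-2\pi i\mu_j}(1+\frac1n)^{-2\beta_j}$. Use \eqref{incr}, Proposition \ref{prop:RH}, Taylor's formula and \eqref{qbound}. We get
\[
\varepsilon_{n+1}-\varepsilon_n=\sum_{r=-1}^K\widetilde P_r(Z)n^{-r}+\bigO(n^{C-\epsilon K})
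\]
uniformly for $n\Delta\ge n^\epsilon$, where the $\widetilde P_r$ are Laurent polynomials with coefficients independent of $n$.

For fixed $\vec t$, both the error term and, by \eqref{Lexp}, the left-hand side are $\bigO(n^{-K-1})$. So every $\widetilde P_r$ vanishes, by Lemma \ref{lem:extract}. Also $\varepsilon_n\to0$ for fixed $\vec t$, and the condition $n\Delta\ge n^\epsilon$ persists as $n$ increases. For large $K$, summing from $n$ to $\infty$ therefore gives $\varepsilon_n=\bigO(n^{C+1-\epsilon K})$ uniformly.

Apply this with a much larger $K$ and discard terms by \eqref{qbound}. We obtain $\varepsilon_n=\bigO((n\Delta)^{-K-1})$ for every $K$. The claim follows by exponentiating and using Lemma \ref{lem:loc}.
\end{proof}

\section{Periodicity in $\vec\beta$}\label{sec:per}

We fix $\vec t$, real $\vec\alpha$ and real $W$, and let $\vec\beta$ range over $\C^m$. The function $\mathcal G_n(\vec\beta)=D_n/(\mathcal N_nn^{C_3})$ is entire. From the formulas for $C_2$ and $C_3$, with $X$ as in \eqref{Xj},
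\begin{equation}\label{shift}
(-1)^{n(k_1+\dots+k_m)}(\mathcal N_nn^{C_3})(\vec\beta+k)=n^{-|k|^2}X^k\,(\mathcal N_nn^{C_3})(\vec\beta).
\end{equation}
Heine's formula gives $|D_n(\vec\beta)|\le D_n(i\Im\vec\beta)$. Combining these facts with \eqref{period} and Proposition \ref{prop:unif}, we get
\begin{equation}\label{Gprop}
\mathcal G_n(\vec\beta+l)=n^{|l|^2}X^{-l}\mathcal G_n(\vec\beta)\quad(l\in\Z^m),\qquad\mathcal G_n(\vec\beta)=\bigO\big(n^{|\Re\vec\beta|^2}\big)\quad\text{locally uniformly}.
\end{equation}
On $i\R^m$, Proposition \ref{prop:unif} gives an expansion
\[
\mathcal G_n(\vec\beta)\sim\sum_{p\ge0}n^{-p}\sum_kg_{k,p}(\vec\beta)X^k .
\]
The inner sums are finite and the $g_{k,p}$ are continuous. The coefficient $g_{0,p}=c_pF_n/(\mathcal N_nn^{C_3})$ is entire. We set $g_{0,p}=0$ for $p<0$.

\begin{proposition}\label{prop:per}
For all $k$, $p$ and $\vec\beta\in i\R^m$, we have $g_{k,p}(\vec\beta)=g_{0,p-|k|^2}(\vec\beta+k)$.
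\end{proposition}

\begin{proof}
Suppose not, and let $p$ be the smallest order at which the identity fails. Put $b_k(\vec\beta)=g_{k,p}(\vec\beta)-g_{0,p-|k|^2}(\vec\beta+k)$, so that $b_0=0$. Consider the entire function
\[
H_n(\vec\beta)=\mathcal G_n(\vec\beta)-\sum_{|k|^2+r\le2p+2}n^{-|k|^2-r}X^kg_{0,r}(\vec\beta+k).
\]
Since $|n^{-|k|^2}X^k|=n^{|\Re\vec\beta|^2-|k+\Re\vec\beta|^2}$, \eqref{Gprop} gives $H_n=\bigO(n^{|\Re\vec\beta|^2})$ locally uniformly. By the choice of $p$,
\begin{equation}\label{Hexp}
n^pH_n(\vec\beta)=\sum_{k\ne0}b_k(\vec\beta)X^k+\bigO(n^{-1})\qquad\text{on }i\R^m.
\end{equation}

Let $l=\pm e_j$ and $\vec\beta\in i\R^m$. Replacing $\vec\beta$ by $\vec\beta+l$ turns the term $(k,r)$ of the sum defining $H_n$ into $nX^{-l}$ times the term $(k+l,r)$. Both the original and the shifted index set contain all $(k,r)$ with $|k|^2+r\le p$. With \eqref{Gprop} and \eqref{Hexp}, this gives
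\begin{equation}\label{Hshift}
H_n(\vec\beta+l)=nX^{-l}H_n(\vec\beta)+\bigO(n^{-p})=\bigO(n^{1-p}).
\end{equation}

Fix $k\ne0$ and $y^0\in\R^m$. Choose $j$ with $k_j\ne0$, and put $l=-\sgn(k_j)e_j$ and $T^2=2p+4$. By \eqref{Hexp} and Lemma \ref{lem:extract}, $b_k(iy^0)$ is the limit of $(\frac{\log n}{2\pi})^{m/2}$ times the integral of the entire function
\[
n^pH_n(\vec\beta)\,X^{-k}\,n^{\frac12\sum_{i}(\beta_i-iy_i^0)^2}
\]
over $\vec\beta=iy$, $y\in y^0+[-T,T]^m$. In the variable $\beta_j$, deform the segment of integration to the other three sides of the rectangle that reaches $\Re\beta_j=l_j$.

On the far side, $|X^{-k}|=n^{-2|k_j|}$. By \eqref{Hshift}, the integrand there is $\bigO(n^{1-2|k_j|+1/2})=\bigO(n^{-1/2})$. On the two horizontal sides, $|X^{-k}|\le1$ and $H_n=\bigO(n)$. The integrand there is $\bigO(n^{p+1+1/2-T^2/2})=\bigO(n^{-1/2})$. Hence $b_k(iy^0)=0$ for all $k$ and $y^0$, which is a contradiction.
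\end{proof}

By \eqref{shift} and Proposition \ref{prop:per}, for positive parameters we have the exact identity
\[
F_n\sum_{r=0}^KE_r(Z)n^{-r}=\Sigma_n^K .
\]
Together with Proposition \ref{prop:unif}, this proves Theorem \ref{thm:main}(c).

\section{Extension to complex parameters}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The bound on $c_r$ was proved after \eqref{cr}. The part of $C_3\log n+C_4$ that is quadratic in $\vec\beta$ is $-\mathcal Q(\vec\beta)$, where
\[
\mathcal Q(x)=\sum_{j=1}^mx_j^2\log\big(4\pi n\rho(t_j)(1-t_j^2)\big)-2\sum_{j<l}x_jx_l\log T_{jl}.
\]
The terms that are linear in $\vec\beta$ have bounded coefficients. The remaining terms, and $\mathcal Q(\Im\vec\beta)$, are $\bigO(\log n)$ by \eqref{dj}, and they do not depend on $k$. Also $|\mathcal N_n|$ is unchanged by $\vec\beta\mapsto\vec\beta+k$. Therefore
\[
|F_n(\vec\alpha,\vec\beta+k)|=\bigO\big(n^C|\mathcal N_n|\,e^{-\mathcal Q(k+\Re\vec\beta)}\big).
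\]
It remains to show that $\mathcal Q(x)\ge|x|^2\big(\log(n\Delta)-\bigO(1)\big)$ for $x\in\R^m$.

The kernel $-\log T(\cos\theta,\cos\theta')=\sum_{p\ge1}\frac2p\sin p\theta\sin p\theta'$ is positive semidefinite. Integrate it in both variables against the signed measure that spreads mass $x_j$ uniformly over $[t_j-\frac14d_j,t_j+\frac14d_j]$. On the product of two different intervals, $T\asymp T_{jl}$. On the square of one interval, $T(y,y')\asymp|y-y'|/(1-t_j^2)$. Hence
\[
\sum_jx_j^2\log\frac{1-t_j^2}{d_j}-2\sum_{j<l}x_jx_l\log T_{jl}\ge-\bigO(|x|^2).
\]
So $\mathcal Q(x)\ge\sum_jx_j^2\log(n\rho(t_j)d_j)-\bigO(|x|^2)$, and \eqref{dj} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Given $(\vec\alpha,\vec\beta)\in\Omega$, consider the complex line
\[
\lambda(s)=\big(\Re\vec\alpha+s\Im\vec\alpha,\ \ i\Im\vec\beta-is\Re\vec\beta,\ \ \Re W+s\Im W\big).
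\]
Then $\lambda(i)=(\vec\alpha,\vec\beta,W)$, and $\lambda(s)$ is positive for small real $s$. Choose $s_0>0$, depending only on $\Omega$, such that the root exponents of $\lambda(s)$ stay in a compact subset of $\{\Re\alpha>-1\}$ on the rectangle $\mathcal R=\{|\Re s|\le s_0,\ 0\le\Im s\le2\}$. For large $n$, the function
\[
f(s)=\frac{D_n-\Sigma_n^K}{\mathcal N_n}\big(\lambda(s)\big)
\]
is analytic on $\mathcal R$.

The modulus of the weight with parameters $\lambda(s)$ is the weight with parameters $\lambda(\Re s)$. So Heine's formula gives $|D_n(\lambda(s))|\le D_n(\lambda(\Re s))$. Since $C_2(\lambda(s))$ is affine in $s$ and real for real $s$, we have $|\mathcal N_n(\lambda(s))|=\mathcal N_n(\lambda(\Re s))$. By parts (b) and (c), it follows that
\[
f=\bigO(n^C)\ \text{ on }\mathcal R,\qquad f=\bigO(n^{C-\epsilon K})\ \text{ on the bottom side of }\mathcal R,
\]
with $C$ independent of $K$. Let $\vartheta>0$ be the harmonic measure of the bottom side at the point $i$. Since $\log|f|$ is subharmonic, $f(i)=\bigO(n^{C-\vartheta\epsilon K})$. This is (a), with $c=\vartheta\epsilon$.
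\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lead}]
Let $x=\Re\vec\beta$. Since $|x_j|\le\frac12$, we have $\Re(1+\alpha_j^\pm)>0$, so the Barnes factors of $F_n(\vec\alpha,\vec\beta)$ do not vanish. As $\Delta$ is bounded below, the term $(k,r)$ of \eqref{Sigma} is
\[
\bigO\Big(|F_n(\vec\alpha,\vec\beta)|\,n^{-r-\sum_j(k_j^2+2k_jx_j)}\Big).
\]
Each $k_j^2+2k_jx_j$ is nonnegative, and it is at least $1$ unless $k_j\in\{0,-\sgn x_j\}$. So \eqref{lead} follows from Theorem \ref{thm:main}(a) with $K$ large. The terms of \eqref{lead} with $k\ne0$ have relative size $\bigO(n^{-1+2\beta_{\max}})$.

For $m=1$, \eqref{Fn} and $G(z+1)=\Gamma(z)G(z)$ give
\[
\Big|\frac{F_n(\vec\alpha,\beta_1-1)}{F_n(\vec\alpha,\beta_1)}\Big|\asymp\Big|\frac{\Gamma(1+\alpha_1^-)}{\Gamma(\alpha_1^+)}\Big|\,n^{-1+2x_1}.
\]
If $0<x_1<\frac12$ and $\alpha_1^+\ne0$, this is nonzero and dominates the error in \eqref{lead}.
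\end{proof}

\end{document}
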